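\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\atgc}{a_{\mathrm{tgc}}}
\newcommand{\HR}{\mathcal{H}_{\R}}
\newcommand{\MR}{\mathcal{M}_{\R}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lmm}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}

\begin{document}

\title{Parameter loci of the H\'enon family via sums of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof, without computer assistance, of a theorem of Arai and Ishii on the real H\'enon family $f_{a,b}(x,y)=(x^2-a-by,x)$. The theorem says that, for all $b\ne0$, the hyperbolic horseshoe locus and the maximal entropy locus are the open and the closed region bounded by the graph of one real analytic function of $b$, and that each map on this graph has a single orbit of tangencies.

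The main ingredient is an identity. A weighted sum of the equations defining an orbit expresses the square of one translated coordinate as a constant plus a positive combination of the squares of the others. With weights read off from the tangency, this identity turns the orbit equations into a contraction on the space of all bounded real sequences, up to and including the tangency parameter.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}\label{section1}

\subsection{Preliminaries}\label{subsection1.1}

We study the \textit{H\'enon family}~\cite{H}:
\[f_{a,b} : (x,y)\longmapsto (x^2-a-by,x),\qquad (a,b)\in\R\times\R^{\times}.\]
Write $\Omega(f)$ for the non-wandering set of $f=f_{a,b}$ in $\R^2$. The topological entropy $\htop(f)$ is that of the extension of $f$ to the one-point compactification of $\R^2$, and it is carried by $\Omega(f)$. The map $f$ is a \textit{hyperbolic horseshoe on $\R^2$} when $\Omega(f)$ is a hyperbolic set on which $f$ is topologically conjugate to the full shift on two symbols. Let $K\subset\C^2$ be the set of points whose two-sided orbit is bounded, and put $K_{\R}\equiv K\cap\R^2$.

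Apart from textbook material, we use only the following results.

\begin{itemize}
\item[(F1)] The set $K$ is compact and contains $\Omega(f)$, and $\htop(f)\leq\log2$ \cite{FM}. The Green function $G^+\equiv\lim 2^{-n}\log^+\|f^n\|$ satisfies $G^+\circ f=2G^+$. It is positive and pluriharmonic on the open set of points of $\C^2$ with unbounded forward orbit~\cite{HO1}.
\item[(F2)] If $\htop(f)=\log2$, then $K\subset\R^2$ \cite[Theorem 10.1]{BLS} and all periodic points are saddles \cite[Theorem 1]{BS1}.
\item[(F3)] Let $\Lambda$ be a compact invariant set of a diffeomorphism whose restriction to $\Lambda$ is chain recurrent, as is the case when periodic points are dense in $\Lambda$. If no non-zero tangent vector over $\Lambda$ has a bounded two-sided orbit, then $\Lambda$ is hyperbolic (\cite{CFS,SS}; see \cite[Theorem 2.3]{A}).
\item[(F4)] A surjective semiconjugacy with finite fibers between continuous maps of compact metric spaces preserves topological entropy \cite[Theorem 17]{B}.
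\end{itemize}

The second half of (F2) is needed only for the fixed points. There it amounts to the inequality $a>\frac34(1+b)^2$, whose non-strict form says just that the cycle of period two is real.

\subsection{Main results}\label{subsection1.2}

The \textit{hyperbolic horseshoe locus} and the \textit{maximal entropy locus} are
\begin{align*}
\HR&\equiv\bigl\{(a,b)\in\R\times\R^{\times} : f_{a,b}\mbox{ is a hyperbolic horseshoe on }\R^2\bigr\},\\
\MR&\equiv\bigl\{(a,b)\in\R\times\R^{\times} : \htop(f_{a,b})=\log2\bigr\}.
\end{align*}
Clearly $\HR\subset\MR$. Our aim is a new proof of the following theorem of Arai and Ishii~\cite{AI}.

\medskip

\noindent
\textbf{Main Theorem.}
\textit{There is a real analytic function $\atgc:\R^{\times}\to\R$, tending to $2$ as $b\to0$, such that
\[\HR=\{(a,b) : a>\atgc(b)\}\qquad\mbox{and}\qquad\MR=\{(a,b) : a\geq\atgc(b)\}.\]
For $a=\atgc(b)$, the stable and unstable manifolds of the fixed points of $f_{a,b}$ are tangent along exactly one orbit. This orbit is homoclinic if $b>0$ and heteroclinic if $b<0$.}

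\medskip

The homeomorphism $(a,b)\mapsto(a-\atgc(b),b)$ straightens both loci, so the corollary drawn in~\cite{AI} follows at once.

\medskip

\noindent
\textbf{Main Corollary.}
\textit{In each of the half-planes $\{b>0\}$ and $\{b<0\}$, the two loci are connected and simply connected, they have the same boundary, and $\MR$ is the closure of $\HR$.}

\medskip

Devaney and Nitecki~\cite{DN} found horseshoes for large $a$. Bedford and Smillie~\cite{BS2} described the boundary of the two loci for small $|b|$ by complex methods, and Cao, Luzzatto and Rios~\cite{CLR} treated the first tangency of strongly dissipative H\'enon-like families by real ones. To our knowledge, the only earlier proof for all $b$ is that of~\cite{AI}. It uses two systems of boxes in $\C^2$, one for each sign of $b$, whose properties are checked by interval arithmetic on tens of millions of parameter cubes. Separate computations give hyperbolicity on one side of the boundary and non-real periodic orbits on the other. Near the boundary, hyperbolicity is deduced from the classification of non-hyperbolic maps of maximal entropy \cite[Theorems 2 and 3]{BS1}.

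The proof below needs neither the boxes, nor the computations, nor that classification, and it uses no statement from~\cite{AI}. The two signs of $b$ are treated together, except in one preliminary inequality. We also obtain a variational formula for $\atgc$ (Corollary~\ref{COR:formula}).

\subsection{Outline of proof}\label{subsection1.3}

The idea can be seen at the degenerate parameter $(a,b)=(2,0)$. Every bounded orbit of $x\mapsto x^2-2$ satisfies
\[x_n^2=\frac14(x_{n+1}+2)^2+\sum_{k\geq2}\frac{1}{4^k}(x_{n+k}-2)^2.\]
The square root of the right-hand side is a Euclidean distance, and the coefficients add up to $1/3$. Hence, once a sign is chosen for each $x_n$, these equations define a contraction in the supremum norm. This is so even though the critical point has a bounded orbit.

In Section~\ref{section3} we show that such an identity for a H\'enon map, with coefficients adding up to less than one, yields the symbolic coding, hyperbolicity for all larger $a$, and uniqueness of the tangency (Theorem~\ref{THM:criterion}). It remains to find the identity. In Section~\ref{section2} we confine $\MR$ to an explicit region $\mathcal{U}$. For parameters in $\mathcal{U}$, Section~\ref{section4} constructs one stable and one unstable curve, which meet twice in $\C^2$. Maximal entropy forces the two intersections to be real. The curves then have parallel tangents somewhere, and the iterates of this tangent direction supply the coefficients (Theorem~\ref{THM:weights}). In Section~\ref{section5} we apply this at the infimum of the values of $a$ with maximal entropy.

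Several ingredients are borrowed. Finding orbits as fixed points of signed square roots comes from the anti-integrable limit~\cite{AA}; Sterling and Meiss~\cite{SM} recovered the range of~\cite{DN} in this way. The sign patterns in Section~\ref{section4} are those predicted for the first bifurcation by Sterling, Dullin and Meiss \cite[Conjectures 2 and 3]{SDM}. The multiplier bounds in Section~\ref{section2} are due to Bedford and Smillie~\cite{BS8,BS1}, and we reprove the cases we need. Contraction in the Poincar\'e metric is used as in~\cite{HO2}. Counting two complex intersections and applying (F2) follows~\cite{BS2,AI}, and the use of (F3) follows~\cite{A}. Completing squares in a weighted sum of quadratic constraints is a standard device in Lagrange duality. What we believe to be new is its use to produce a contraction valid on all of $\MR$.

\section{A Priori Bound in Parameter Space}\label{section2}

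\subsection{Parameter space}\label{subsection2.1}

Writing $f^n(x_0,x_{-1})=(x_n,x_{n-1})$, we identify the orbits of $f=f_{a,b}$ with the solutions $x=(x_n)_{n\in\Z}$ of
\begin{equation}
x_n^2=a+x_{n+1}+bx_{n-1}.
\label{orbit}
\end{equation}
Then $K$ is the set of bounded solutions with the product topology, and $f$ is the shift. The orbits of tangent vectors along $x$ are the solutions $v$ of
\begin{equation}
2x_nv_n=v_{n+1}+bv_{n-1}.
\label{tangent}
\end{equation}
We call $x\in K_{\R}$ \textit{degenerate} if \eqref{tangent} has a non-zero bounded solution. A hyperbolic set contains no degenerate orbit. On the other hand, any orbit of tangency between stable and unstable manifolds of saddles is degenerate.

The substitution $\tilde{x}_n=x_{-n}/b$ transforms \eqref{orbit} into the same equation with the parameter
\[(\tilde{a},\tilde{b})\equiv(a/b^2,1/b).\]
Thus $f_{a,b}^{-1}$ is linearly conjugate to $f_{\tilde{a},\tilde{b}}$, and the involution $(a,b)\mapsto(\tilde{a},\tilde{b})$ preserves $\MR$.

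\begin{dfn}
Put $m\equiv\max\{1,|b|\}$. A radius $\rho>0$ is \emph{admissible} for $(a,b)$ if
\[m\rho<a<\rho^2-(1+|b|)\rho.\]
We denote by $\mathcal{U}$ the set of $(a,b)\in\R\times\R^{\times}$ which have an admissible radius.
\end{dfn}

Letting $\rho$ increase to $a/m$, we find $\mathcal{U}=\{a>m(m+1+|b|)\}$. For $|b|\leq1$ this condition reads $a>2+|b|$. If $\rho$ is admissible for $(a,b)$, then it is admissible for nearby parameters, and $\rho/|b|$ is admissible for $(\tilde{a},\tilde{b})$.

The fixed points of $f$ are $(\alpha,\alpha)$ and $(\beta,\beta)$, where $\alpha$ and $\beta$ are the roots of $z(z-1-b)=a$. When they are real we take $\alpha\leq\beta$. The characteristic polynomial of $Df$ at $(z,z)$ is $\lambda^2-2z\lambda+b$.

\subsection{Multipliers}\label{subsection2.2}

\begin{thm}[\textbf{A Priori Bound}]
If $(a,b)\in\MR$ and $|b|\leq1$, then $a\geq2+\frac32|b|$. Consequently, $\mathcal{U}$ contains the closure of $\MR$ in $\R\times\R^{\times}$.
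\label{THM:apriori}
\end{thm}

\begin{proof}
By (F2) the fixed points are real saddles. The characteristic polynomial of a saddle has opposite signs at $\pm1$, so $|2z|>1+b$ for $z=\alpha,\beta$. Since $\alpha+\beta=1+b\geq0$, we get $\alpha<0<\beta$. The unstable eigenvalue $\lambda$ at $(z,z)$ has the sign of $z$, and $2z=\lambda+b/\lambda$. The last expression increases with $\lambda$ on each component of $\{|\lambda|>1\}$.

Let $\psi:\C\to\C^2$ be the linearizing parametrization of the complex unstable manifold of $(z,z)$, so that $f(\psi(\zeta))=\psi(\lambda\zeta)$, normalized by $\psi'(0)=(\lambda,1)$. It is injective and commutes with complex conjugation. Hence for $\zeta\notin\R$ the point $\psi(\zeta)$ is not real, and by (F2) it is not in $K$. Its backward orbit is bounded, so its forward orbit is not. By (F1), the function $u\equiv G^+\circ\psi$ is positive and harmonic on $\C\setminus\R$, and $u(\lambda\zeta)=2u(\zeta)$. We shall use Harnack's inequality: a positive harmonic function $g$ on the upper half-plane satisfies $g(iy)\leq y\,g(i)$ for $y\geq1$.

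Suppose $b>0$ and take $z=\alpha$. Then $4u(i)=u(i\lambda^2)\leq\lambda^2u(i)$, so $\lambda\leq-2$. Therefore $\alpha\leq-1-b/4$, and
\[a=\alpha(\alpha-1-b)\geq\Bigl(1+\frac b4\Bigr)\Bigl(2+\frac{5b}4\Bigr)\geq2+\frac32b.\]

Suppose $b<0$ and take $z=\beta$. Along any orbit, $d_n\equiv x_n-\beta$ satisfies
\[d_{n+1}=d_n^2+2\beta d_n+|b|d_{n-1}.\]
For the orbit of $\psi(\zeta)$ with $\zeta>0$ small, $d_{-1}$ and $d_0$ are positive. Since $\lambda^2=2\beta\lambda+|b|$, induction gives $d_n\geq c\lambda^n$ for some $c>0$ and all $n\geq0$. By invariance, $\psi(\zeta)$ escapes for every $\zeta>0$. So $u$ is positive and harmonic on $\C\setminus(-\infty,0]$. Harnack's inequality for $g(\zeta)=u(-\zeta^2)$ gives $2u(1)=u(\lambda)\leq\sqrt{\lambda}\,u(1)$, that is, $\lambda\geq4$. Therefore $\beta\geq2-|b|/8$, and
\[a=\beta(\beta-1+|b|)\geq\Bigl(2-\frac{|b|}8\Bigr)\Bigl(1+\frac{7|b|}8\Bigr)=2+\frac{13}8|b|-\frac7{64}b^2\geq2+\frac32|b|.\]

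The last assertion follows because the involution preserves both $\MR$ and $\mathcal{U}$.
\end{proof}

\section{Dynamics over $\R$: Sums of Squares}\label{section3}

In this section $b\ne0$ is fixed, all sequences are real, and $\|\cdot\|$ is the supremum norm.

\subsection{Weights}\label{subsection3.1}

\begin{dfn}
A \emph{weight} for $b$ is a summable sequence $w=(w_k)_{k\in\Z}$ with $w_0=1$ and $w_k<0$ for $k\ne0$, such that the sequence $\xi$ defined by
\begin{equation}
2\xi_kw_k=w_{k-1}+bw_{k+1}
\label{adjoint}
\end{equation}
is bounded. We call $\xi$ the \emph{center} of $w$, and we put
\[\theta\equiv\sum_{k\ne0}|w_k|,\qquad\gamma(a)\equiv\sum_{k\in\Z}w_k(a+\xi_k^2).\]
\end{dfn}

A weight does not involve $a$, and $\gamma$ is an affine function of $a$ with slope $1-\theta$.

\begin{lmm}
Let $w$ be a weight, $a\in\R$, and $x$ any bounded sequence. Put $e_n\equiv x_n^2-a-x_{n+1}-bx_{n-1}$. Then for all $n\in\Z$,
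\begin{equation}
\sum_{k\in\Z}w_ke_{n+k}=(x_n-\xi_0)^2-\gamma(a)-\sum_{k\ne0}|w_k|(x_{n+k}-\xi_k)^2.
\label{squares}
\end{equation}
If $v$ is a bounded solution of \eqref{tangent}, then for all $n\in\Z$,
\begin{equation}
(x_n-\xi_0)v_n=\sum_{k\ne0}|w_k|(x_{n+k}-\xi_k)v_{n+k}.
\label{linear}
\end{equation}
\end{lmm}

\begin{proof}
By \eqref{adjoint}, every bounded sequence $y$ satisfies
\[\sum_kw_k(y_{k+1}+by_{k-1})=2\sum_kw_k\xi_ky_k.\]
With $y_k=x_{n+k}$, the left-hand side of \eqref{squares} becomes
\[\sum_kw_k(x_{n+k}^2-2\xi_kx_{n+k}-a)=\sum_kw_k(x_{n+k}-\xi_k)^2-\gamma(a).\]
With $y_k=v_{n+k}$, Eqn.~\eqref{tangent} gives $\sum_kw_k(x_{n+k}-\xi_k)v_{n+k}=0$.
\end{proof}

\subsection{Encoding in $\R^2$}\label{subsection3.2}

\begin{thm}[\textbf{Horseshoe Criterion}]
Let $w$ be a weight for $b$ with center $\xi$ and $\theta<1$.
\begin{enumerate}
\item If $\gamma(a)>0$, then $(a,b)\in\HR$.
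\item If $\gamma(a)=0$ and $\xi$ is a non-periodic solution of \eqref{orbit}, then $(a,b)\in\MR\setminus\HR$, and the degenerate elements of $K_{\R}$ are exactly the shifts of $\xi$.
\end{enumerate}
\label{THM:criterion}
\end{thm}

\begin{proof}
Assume $\gamma(a)\geq0$. For $x\in\ell^{\infty}(\Z)$ put
\[N_n(x)\equiv\Bigl(\gamma(a)+\sum_{k\ne0}|w_k|(x_{n+k}-\xi_k)^2\Bigr)^{1/2}.\]
If the left-hand side of \eqref{squares} vanishes for all $n$, then $\|e\|\leq\theta\|e\|$ and so $e=0$. Hence
\begin{equation}
x\in K_{\R}\iff|x_n-\xi_0|=N_n(x)\mbox{ for all }n\in\Z.
\label{equivalence}
\end{equation}
The triangle inequality in $\ell^2$ gives $|N_n(x)-N_n(x')|\leq\sqrt{\theta}\,\|x-x'\|$. So for each $s\in\{-1,1\}^{\Z}$ the map
\[x\longmapsto\bigl(\xi_0+s_nN_n(x)\bigr)_{n\in\Z}\]
is a contraction of $\ell^{\infty}(\Z)$. Let $\pi(s)$ be its fixed point. By \eqref{equivalence},
\begin{equation}
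\pi(s)=x\iff x\in K_{\R}\mbox{ and }s_n(x_n-\xi_0)\geq0\mbox{ for all }n\in\Z.
\label{coding}
\end{equation}
Thus $\pi:\{-1,1\}^{\Z}\to K_{\R}$ is onto and commutes with the shift. It has a closed graph and $K_{\R}$ is compact, so it is continuous. In particular, periodic points are dense in $K_{\R}$, and $\Omega(f)=K_{\R}$ by (F1).

Next, let $x\in K_{\R}$ and let $v$ be a bounded solution of \eqref{tangent}. The Cauchy--Schwarz inequality applied to \eqref{linear} gives
\[|x_n-\xi_0|\,|v_n|\leq N_n(x)\sqrt{\theta}\,\|v\|=|x_n-\xi_0|\sqrt{\theta}\,\|v\|.\]
If $x_n\ne\xi_0$ for all $n$, this forces $v=0$. Therefore
\begin{equation}
x\mbox{ is degenerate}\ \Longrightarrow\ x_n=\xi_0\mbox{ for some }n.
\label{degenerate}
\end{equation}

(i) If $\gamma(a)>0$, then by \eqref{equivalence} no $x\in K_{\R}$ takes the value $\xi_0$. By \eqref{coding} the map $\pi$ is injective, hence a conjugacy. By \eqref{degenerate} and (F3) the set $K_{\R}$ is hyperbolic.

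(ii) If $x\in K_{\R}$ and $x_n=\xi_0$, then $N_n(x)=0$, so $x_{n+k}=\xi_k$ for all $k$. As $\xi$ is not periodic, this happens for at most one $n$. By \eqref{coding} the map $\pi$ is at most two-to-one, and (F4) gives $\htop(f)=\log2$. By \eqref{degenerate}, every degenerate $x$ is a shift of $\xi$.

It remains to see that $\xi$ itself is degenerate, which also shows $(a,b)\notin\HR$. By \eqref{coding} there are two sequences $s^+$ and $s^-$ with $\pi(s^{\pm})=\xi$, and they differ only in $s_0^{\pm}=\pm1$. For $a'>a$, let $x^{\pm}$ be the orbits of $f_{a',b}$ coded by $s^{\pm}$. They tend to $\xi$ as $a'\downarrow a$, since the fixed point of a uniform contraction varies continuously. Their difference $d\equiv x^+-x^-$ is non-zero by (i), and it satisfies
\[(x_n^++x_n^-)d_n=d_{n+1}+bd_{n-1}.\]
For $n\ne0$ we have $|d_n|\leq\sqrt{\theta}\,\|d\|$, so $\|d\|=|d_0|$. A pointwise limit of $d/d_0$ along a sequence $a'\downarrow a$ is a bounded solution of \eqref{tangent} along $\xi$ with $v_0=1$.
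\end{proof}

\section{Dynamics over $\C$: Construction of Weights}\label{section4}

In this section $(a,b)\in\mathcal{U}$ and $\rho$ is an admissible radius. Note that $a>m^2$, so $\alpha<0<\beta$. We write
\[D\equiv\{z\in\C : |z|<\rho\},\qquad D^{\pm}\equiv\{z\in D : \pm\mathrm{Re}\,z>0\}.\]

\subsection{Half-orbits}\label{subsection4.1}

\begin{lmm}
For each $t\in\overline{D}$ and each sign $\varepsilon$, there is a unique sequence
\[z_0=t,\qquad z_1\in\overline{D^{\varepsilon}},\qquad z_n\in\overline{D^+}\quad(n\geq2)\]
which satisfies \eqref{orbit} for all $n\geq1$. The function $h_{\varepsilon}(t)\equiv z_1$ takes values in a compact subset of $D^{\varepsilon}$. It is holomorphic in $(t,a,b)$ on a complex neighborhood of $\overline{D}\times\{(a,b)\}$, and it is real for real arguments.
\label{LMM:half}
\end{lmm}

\begin{proof}
For any sequence in the stated sets and any $n\geq1$, the number $r_n\equiv a+z_{n+1}+bz_{n-1}$ satisfies
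\[\mathrm{Re}\,r_n\geq a-|b|\rho>0,\qquad|r_n|\leq a+(1+|b|)\rho<\rho^2.\]
So the principal root $\sqrt{r_n}$ lies in a fixed convex domain $Q$ with $\overline{Q}\subset D^+$. We may choose $Q$ so that this remains true for $(t,a,b)$ in a complex neighborhood of $\overline{D}\times\{(a,b)\}$. The sequences in question are the fixed points of
\[T:(z_1,z_2,z_3,\dots)\longmapsto(\varepsilon\sqrt{r_1},\sqrt{r_2},\sqrt{r_3},\dots)\]
on $\varepsilon\overline{Q}\times\overline{Q}\times\overline{Q}\times\cdots$. With the supremum of the Poincar\'e distances of $D^{\pm}$, this space is complete and bounded.

Each coordinate of $T$ is a holomorphic map from a product of at most two half-disks into $\pm Q$. The inclusion $Q\to D^+$ contracts Poincar\'e distances by a uniform factor less than one. By the Schwarz--Pick lemma for the bidisk, $T$ is a contraction, uniformly in $(t,a,b)$. The iterates of a fixed real sequence are holomorphic in $(t,a,b)$ and real for real arguments, and they converge uniformly to the fixed point.
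\end{proof}

By uniqueness, $z_{n+1}=h_+(z_n)$ for $n\geq1$, and the values of $h_{\pm}$ do not depend on the choice of $\rho$.

\begin{lmm}
The functions $h_{\pm}$ have the following properties.
\begin{enumerate}
\item $h_-'(t)/b<0<h_+'(t)/b$ for all $t\in[-\rho,\rho]$.
\item The iterates of $h_+$ converge to $\beta$ on $\overline{D}$, the point $(\beta,\beta)$ is a saddle, and $0<h_+'(\beta)/b<1$.
\end{enumerate}
\label{LMM:signs}
\end{lmm}

\begin{proof}
(i) Put $P(u)\equiv u^2-h_+(u)$. Eqn.~\eqref{orbit} at $n=1$ gives
\begin{equation}
P(h_{\pm}(t))=a+bt,\qquad P'(h_{\pm}(t))\,h_{\pm}'(t)=b\ne0.
\label{functional}
\end{equation}
Conversely, if $u\in[-\rho,\rho]$ and $P(u)=a+bt$, then $(t,u,h_+(u),h_+(h_+(u)),\dots)$ is one of the two sequences of Lemma~\ref{LMM:half}. Hence $h_-(t)<0<h_+(t)$ are the only such $u$. Since $P(0)<0<a+bt$, we have $P<a+bt$ between them. Therefore $P'(h_-(t))\leq0\leq P'(h_+(t))$, and \eqref{functional} gives the claim.

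(ii) The map $h_+$ sends $\overline{D}$ into a compact subset of $D^+$. By the Schwarz--Pick lemma, its iterates converge to a fixed point in $D^+$ whose multiplier $\nu$ satisfies $|\nu|<1$. This point gives a constant solution of \eqref{orbit}, so it is $\beta$. By \eqref{functional} we have $(2\beta-\nu)\nu=b$, so the eigenvalues at $(\beta,\beta)$ are $\nu$ and $b/\nu$. The characteristic polynomial takes the value $1+b-2\beta=\alpha-\beta<0$ at $1$. Hence one eigenvalue exceeds $1$, and it must be $b/\nu$.
\end{proof}

\subsection{Special pieces}\label{subsection4.2}

Let $\tilde{h}_{\pm}$ be the functions of Lemma~\ref{LMM:half} for $(\tilde{a},\tilde{b})$ and the radius $\rho/|b|$. For $t\in\overline{D}$ we join a forward and a backward half-orbit at $\xi_0(t)\equiv t$, by setting
\[\xi_n(t)\equiv h_+^{n-1}(h_-(t)),\qquad\xi_{-n}(t)\equiv b\,\tilde{h}_+^{n-1}(\tilde{h}_-(t/b))\qquad(n\geq1),\]
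where the exponents denote iteration. For every $n\ne0$, we have $|\xi_n(t)|<\rho$ and the sequence $\xi(t)$ satisfies \eqref{orbit} at $n$. The error at $n=0$ is
\[\Phi(t)=\Phi(t;a,b)\equiv t^2-a-\xi_1(t)-b\,\xi_{-1}(t),\]
which is holomorphic in $(t,a,b)$. For real $t$,
\begin{equation}
\xi_1<0<\xi_n\qquad\mbox{and}\qquad b\,\xi_{-1}<0<b\,\xi_{-n}\qquad(n\geq2).
\label{pattern}
\end{equation}
In particular, $\xi(t)$ is not periodic.

By Lemma~\ref{LMM:signs}~(ii), the forward half-orbit converges to the saddle $p\equiv(\beta,\beta)$. By the same lemma for $(\tilde{a},\tilde{b})$, the backward half-orbit converges to a saddle fixed point $q$ whose coordinates have the sign of $b$. Thus $q=p$ if $b>0$, and $q=(\alpha,\alpha)$ if $b<0$. We obtain two curves:
\begin{equation}
(\xi_1(t),t)\in W^s(p),\qquad f(t,\xi_{-1}(t))=(\xi_1(t)+\Phi(t),t)\in W^u(q).
\label{pieces}
\end{equation}
They play the role of the special pieces of~\cite{BS2,AI}.

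\begin{prp}
The function $\Phi$ has exactly two zeros in $D$, counted with multiplicity, and $\Phi(\pm\rho)>0$. If $(a,b)\in\MR$, then these zeros are real.
\label{PRP:zeros}
\end{prp}

\begin{proof}
On $|t|=\rho$ we have $|\Phi(t)-t^2|\leq a+(1+|b|)\rho<|t^2|$, so the first assertion follows from Rouch\'e's theorem. If $\Phi(t)=0$, then $\xi(t)$ is a bounded orbit. For $(a,b)\in\MR$ this orbit is real by (F2).
\end{proof}

\subsection{Weights from tangent vectors}\label{subsection4.3}

\begin{thm}[\textbf{Existence of Weights}]
Let $t$ minimize $\Phi$ on $[-\rho,\rho]$, and assume $\Phi(t)\leq0$. Then $\Phi'(t)=0$, and $w_k\equiv b^{-k}\xi_k'(t)$ is a weight for $b$ with center $\xi(t)$. It satisfies $\theta<1$ and $\gamma(a)=-\Phi(t)$.
\label{THM:weights}
\end{thm}

The inequality $\theta<1$ will come from the next lemma, which says that $t$ lies between $\alpha$ and $\beta$.

\begin{lmm}
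If $t\in[-\rho,\rho]$ and $\Phi(t)\leq0$, then $t^2<a+(1+b)t$.
\label{LMM:between}
\end{lmm}

\begin{proof}
Put $M\equiv\min\{|\xi_1|,|\xi_{-1}|\}$. By \eqref{pattern} and $\Phi(t)\leq0$,
\begin{equation}
t^2\leq a-(1+|b|)M\leq a-mM.
\label{upper}
\end{equation}
Since $\xi_1^2=a+\xi_2+bt$ and $\xi_{-1}^2=a+t+b\,\xi_{-2}$, the signs \eqref{pattern} also give
\begin{equation}
M^2>a-m|t|.
\label{lower}
\end{equation}
Subtracting, we get $(M-|t|)(M+|t|-m)>0$. The second factor is positive, for otherwise \eqref{lower} would give $a<M^2+m|t|\leq m^2$. Hence $M>|t|$, and \eqref{upper} yields $t^2<a-(1+|b|)|t|\leq a+(1+b)t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:weights}]
Since $\Phi(\pm\rho)>0$, the minimum is interior and $\Phi'(t)=0$. So $v=\xi'(t)$ satisfies \eqref{tangent} along $\xi=\xi(t)$ at $n=0$. It does so at every other $n$ by differentiation of \eqref{orbit}. Substituting $v_k=b^kw_k$ gives \eqref{adjoint}.

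Clearly $w_0=1$. For $n\geq1$ the chain rule gives
\[w_n=\frac{h_-'(t)}{b}\prod_{j=1}^{n-1}\frac{h_+'(\xi_j)}{b}.\]
By Lemma~\ref{LMM:signs}, $w_n<0$ and $w_{n+1}/w_n\to h_+'(\beta)/b\in(0,1)$. The number $w_{-n}$ is given by the same formula for the parameter $(\tilde{a},\tilde{b})$ and the point $t/b$. Hence $w$ is summable and is a weight with center $\xi$.

We now apply \eqref{squares} twice, with $n=0$. The choice $x=\xi$ gives $\Phi(t)=-\gamma(a)$, so $\gamma(a)\geq0$. The constant sequence $x_k=t$ gives
\[(1-\theta)\bigl(a+(1+b)t-t^2\bigr)=\gamma(a)+\sum_{k\ne0}|w_k|(t-\xi_k)^2.\]
The right-hand side is positive because $\xi$ is not constant. By Lemma~\ref{LMM:between} we conclude that $\theta<1$.
\end{proof}

\section{Synthesis: Proof of the Main Theorem}\label{section5}

\subsection{The two loci}\label{subsection5.1}

For $b\ne0$ define
\[\atgc(b)\equiv\inf\{a\in\R : (a,b)\in\MR\}.\]
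If $a>2(1+|b|)^2$, then $\rho=a/(1+|b|)$ is admissible and $\Phi(0)<-a+(1+|b|)\rho=0$. Theorems~\ref{THM:weights} and~\ref{THM:criterion}~(i) then give $(a,b)\in\HR\subset\MR$. Together with Theorem~\ref{THM:apriori}, this shows that $\atgc(b)$ is finite, that $(\atgc(b),b)\in\mathcal{U}$, and that
\[2+\tfrac32|b|\leq\atgc(b)\leq2(1+|b|)^2\qquad\mbox{for }0<|b|\leq1.\]
In particular $\atgc(b)\to2$ as $b\to0$.

Fix $b_{\ast}\ne0$, put $a_{\ast}\equiv\atgc(b_{\ast})$, and take an admissible radius $\rho$ for $(a_{\ast},b_{\ast})$. Let $t_{\ast}$ minimize $\Phi=\Phi(\,\cdot\,;a_{\ast},b_{\ast})$ on $[-\rho,\rho]$. There are parameters $(a,b_{\ast})\in\MR$ with $a$ equal or arbitrarily close to $a_{\ast}$. For these, $\Phi(\,\cdot\,;a,b_{\ast})$ has a zero in $[-\rho,\rho]$ by Proposition~\ref{PRP:zeros}. By continuity $\Phi(t_{\ast})\leq0$.

Theorem~\ref{THM:weights} now provides a weight $w$ for $b_{\ast}$, with center $\xi=\xi(t_{\ast})$, such that $\theta<1$ and $\gamma(a_{\ast})=-\Phi(t_{\ast})\geq0$. If $\gamma(a_{\ast})$ were positive, Theorem~\ref{THM:criterion}~(i) would give a horseshoe for some $a<a_{\ast}$, contrary to the definition of $a_{\ast}$. Therefore
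\begin{equation}
\Phi(t_{\ast})=\Phi'(t_{\ast})=0\qquad\mbox{and}\qquad\gamma(a)=(1-\theta)(a-a_{\ast}),
\label{threshold}
\end{equation}
and $\xi$ is a non-periodic orbit of $f_{a_{\ast},b_{\ast}}$.

Applied to this one weight, Theorem~\ref{THM:criterion} shows that $(a,b_{\ast})\in\HR$ for all $a>a_{\ast}$, and that $(a_{\ast},b_{\ast})\in\MR\setminus\HR$. For $a<a_{\ast}$ the parameter lies outside $\MR$, hence outside $\HR$. This proves the description of the two loci.

\subsection{The tangency}\label{subsection5.2}

By \eqref{pieces} and \eqref{threshold}, $\xi$ is an orbit of tangency between $W^s(p)$ and $W^u(q)$. It is homoclinic if $b_{\ast}>0$ and heteroclinic if $b_{\ast}<0$. Every orbit of tangency between stable and unstable manifolds of saddles is degenerate, so by Theorem~\ref{THM:criterion}~(ii) there is no other. Moreover, $\Phi$ has only two zeros in $D$, so $\Phi''(t_{\ast})\ne0$ and the tangency is quadratic.

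\subsection{End of the proof}\label{subsection5.3}

It remains to show that $\atgc$ is analytic near $b_{\ast}$. For real $a$ near $a_{\ast}$, let $x(a)$ be the sequence $\xi(t_{\ast})$ constructed for the parameter $(a,b_{\ast})$. Its terms are holomorphic in $a$ and uniformly bounded on a common neighborhood of $a_{\ast}$. By Cauchy's estimate, $\|x(a)-\xi\|=O(|a-a_{\ast}|)$. Inserting $x(a)$ into \eqref{squares} with $n=0$, we get
\[\Phi(t_{\ast};a,b_{\ast})=-(1-\theta)(a-a_{\ast})+O(|a-a_{\ast}|^2).\]
Thus, at $(t_{\ast},a_{\ast},b_{\ast})$,
\[\det\frac{\partial(\Phi,\Phi')}{\partial(a,t)}=-(1-\theta)\,\Phi''(t_{\ast})\ne0.\]
By the implicit function theorem, the system $\Phi=\Phi'=0$ has a real analytic solution $(a(b),t(b))$ for $b$ near $b_{\ast}$, with value $(a_{\ast},t_{\ast})$ at $b_{\ast}$.

At the parameter $(a(b),b)$, Proposition~\ref{PRP:zeros} shows that the double zero $t(b)$ is the only zero of $\Phi$ on $[-\rho,\rho]$, and that $\Phi$ is positive at both ends. So $t(b)$ minimizes $\Phi$. Theorems~\ref{THM:weights} and~\ref{THM:criterion}~(ii) give $(a(b),b)\in\MR\setminus\HR$, which by Subsection~\ref{subsection5.1} means $a(b)=\atgc(b)$. The Main Theorem is proved. \qed

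\medskip

The argument also expresses $\atgc$ without reference to the dynamics.

\begin{cor}
For every $b\ne0$,
\[\atgc(b)=\min_w\ \frac{-1}{1-\theta}\sum_{k\in\Z}\frac{(w_{k-1}+bw_{k+1})^2}{4w_k},\]
where $w$ runs over the weights for $b$ with $\theta<1$.
\label{COR:formula}
\end{cor}

\begin{proof}
The quantity being minimized is the zero of $\gamma$. It is at least $\atgc(b)$ by Theorem~\ref{THM:criterion}~(i), and equality holds for the weight in \eqref{threshold}.
\end{proof}

\begin{thebibliography}{SDM}

\bibitem[A]{A} Z.~Arai, \textit{On hyperbolic plateaus of the H\'enon map}. Experiment. Math. \textbf{16} (2007), 181--188.

\bibitem[AI]{AI} Z.~Arai, Y.~Ishii, \textit{On parameter loci of the H\'enon family}. Comm. Math. Phys. \textbf{361} (2018), 343--414. arXiv:1501.01368.

\bibitem[AA]{AA} S.~Aubry, G.~Abramovici, \textit{Chaotic trajectories in the standard map. The concept of anti-integrability}. Physica D \textbf{43} (1990), 199--219.

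\bibitem[BLS]{BLS} E.~Bedford, M.~Lyubich, J.~Smillie, \textit{Polynomial diffeomorphisms of $\C^2$. IV: The measure of maximal entropy and laminar currents}. Invent. Math. \textbf{112} (1993), 77--125.

\bibitem[BS1]{BS1} E.~Bedford, J.~Smillie, \textit{Real polynomial diffeomorphisms with maximal entropy: Tangencies}. Ann. of Math. \textbf{160} (2004), 1--26. arXiv:math/0103038.

\bibitem[BS2]{BS2} E.~Bedford, J.~Smillie, \textit{Real polynomial diffeomorphisms with maximal entropy: II. Small Jacobian}. Ergodic Theory Dynam. Systems \textbf{26} (2006), 1259--1283. arXiv:math/0402355.

\bibitem[BS8]{BS8} E.~Bedford, J.~Smillie, \textit{Polynomial diffeomorphisms of $\C^2$. VIII: Quasi-expansion}. Amer. J. Math. \textbf{124} (2002), 221--271. arXiv:math/0103037.

\bibitem[B]{B} R.~Bowen, \textit{Entropy for group endomorphisms and homogeneous spaces}. Trans. Amer. Math. Soc. \textbf{153} (1971), 401--414.

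\bibitem[CLR]{CLR} Y.~Cao, S.~Luzzatto, I.~Rios, \textit{The boundary of hyperbolicity for H\'enon-like families}. Ergodic Theory Dynam. Systems \textbf{28} (2008), 1049--1080. arXiv:math/0502235.

\bibitem[CFS]{CFS} R.~C.~Churchill, J.~Franke, J.~Selgrade, \textit{A geometric criterion for hyperbolicity of flows}. Proc. Amer. Math. Soc. \textbf{62} (1977), 137--143.

\bibitem[DN]{DN} R.~Devaney, Z.~Nitecki, \textit{Shift automorphisms in the H\'enon mapping}. Comm. Math. Phys. \textbf{67} (1979), 137--146.

\bibitem[FM]{FM} S.~Friedland, J.~Milnor, \textit{Dynamical properties of plane polynomial automorphisms}. Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

\bibitem[H]{H} M.~H\'enon, \textit{A two-dimensional mapping with a strange attractor}. Comm. Math. Phys. \textbf{50} (1976), 69--77.

\bibitem[HO1]{HO1} J.~H.~Hubbard, R.~W.~Oberste-Vorth, \textit{H\'enon mappings in the complex domain I: The global topology of dynamical space}. Publ. Math. IH\'ES \textbf{79} (1994), 5--46.

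\bibitem[HO2]{HO2} J.~H.~Hubbard, R.~W.~Oberste-Vorth, \textit{H\'enon mappings in the complex domain II: Projective and inductive limits of polynomials}. In: Real and Complex Dynamical Systems (Hiller{\o}d, 1993), Kluwer (1995), 89--132.

\bibitem[SS]{SS} R.~J.~Sacker, G.~R.~Sell, \textit{Existence of dichotomies and invariant splittings for linear differential systems I}. J. Differential Equations \textbf{15} (1974), 429--458.

\bibitem[SDM]{SDM} D.~Sterling, H.~R.~Dullin, J.~D.~Meiss, \textit{Homoclinic bifurcations for the H\'enon map}. Physica D \textbf{134} (1999), 153--184. arXiv:chao-dyn/9904019.

\bibitem[SM]{SM} D.~Sterling, J.~D.~Meiss, \textit{Computing periodic orbits using the anti-integrable limit}. Phys. Lett. A \textbf{241} (1998), 46--52. arXiv:chao-dyn/9802014.

\end{thebibliography}

\end{document}
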